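\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}

\title{On the motion of a small body of arbitrary mass and shape in a two dimensional perfect fluid with unbounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a rigid body shrinking to a point in a planar perfect fluid is governed in the limit by the vortex-wave system, with or without mass, as soon as the limit mass and the circulation are not both zero. The shape of the body and the rate at which its mass converges are arbitrary, and the vorticity need not vanish near the body. The limit initial vorticity may be any compactly supported $L^p$ function, $1\leq p\leq\infty$, or a vortex sheet with the sign of the circulation. When mass and circulation both vanish, we show that the limit motion of the body can depend on its shape, and that it is rectilinear if the body is dense enough.
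\end{abstract}

\section{Introduction}

A rigid body moves freely in a perfect fluid which fills the rest of the plane. We ask what remains of this system when the diameter of the body tends to zero.

We begin with a body of given size. At time $t$ it occupies $\cS(t)$, the image by a rigid motion of the closure $\cS_0$ of a smooth Jordan domain. The fluid has unit density and occupies $\cF(t):=\R^2\setminus\cS(t)$. The equations are
\begin{gather}
\partial_t u+(u\cdot\nabla)u+\nabla P=0,\qquad \div u=0\qquad\text{in }\cF(t),\label{Euler}\\
u\cdot n=\big(h'+r(x-h)^\perp\big)\cdot n\ \text{ on }\partial\cS(t),\qquad u\to0\ \text{ as }|x|\to\infty,\\
m h''=\int_{\partial\cS(t)}Pn\,dl,\qquad \cJ r'=\int_{\partial\cS(t)}(x-h)^\perp\cdot Pn\,dl,\label{Newton}\\
h(0)=0,\quad h'(0)=\ell_0,\quad r(0)=r_0,\quad \curl u(0)=w_0,\quad \int_{\partial\cS_0}u(0)\cdot\tau\,dl=\gamma.\label{CI}
\end{gather}
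The unknowns are the fluid velocity $u$, the pressure $P$, the center of mass $h$ and the angular velocity $r$. The constants $m,\cJ>0$ are the mass and the moment of inertia. We write $x^\perp=(-x_2,x_1)$; the normal $n$ points into the body and the tangent $\tau$ is counterclockwise. The velocity and the vorticity $w:=\curl u$ are always extended by $0$ inside the body. We use the following solutions, due to Glass, Lacave and Sueur \cite[Theorem 1 and Section 8.3]{GLS1}.

\begin{Theorem}[\cite{GLS1}]\label{ThmCauchy}
Let $q>2$ be finite and $w_0\in L^q_c(\overline{\cF_0})$. Then \eqref{Euler}--\eqref{CI} has a global solution with $h',r\in C^1$, $u\in C^0(\R^+;W^{1,q}(\cF(t)))$ and $\partial_tu,\nabla P\in L^\infty_{loc}(\R^+;L^q(\cF(t)))$. The circulation around the body and the energy \eqref{NRJ0} are conserved, the support of $w$ is bounded on bounded time intervals, and
\begin{equation}\label{Renorm}
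\partial_t\beta(w)+\div(\beta(w)u)=0\quad\text{in }\mathcal{D}'((0,\infty)\times\R^2)
\end{equation}
for every Lipschitz function $\beta$ with $\beta(0)=0$. In particular $w(t)$ is equimeasurable with $w_0$.
\end{Theorem}

Now let the body have size $\eps$, mass $m_\eps$ and moment of inertia $\cJ_\eps$. Set
\[
G(x):=\frac1{2\pi}\ln|x|,\qquad H:=\nabla^\perp G=\frac{x^\perp}{2\pi|x|^2},\qquad K[\sigma]:=H*\sigma .
\]
If $m_\eps\to m\geq0$, the expected limit is
\begin{gather}
\partial_tw+\div\big([\tilde u+\gamma H(\cdot-h)]\,w\big)=0,\qquad\tilde u:=K[w],\label{VW1}\\
mh''=\gamma\big(h'-\tilde u(t,h)\big)^\perp.\label{VW2}
\end{gather}
For $m=0$ and $\gamma\neq0$ this is the vortex-wave system of Marchioro and Pulvirenti \cite{MP}.

This limit was proved in \cite{GLS1} for homothetic bodies with $m_\eps=m>0$, $\cJ_\eps=\eps^2\cJ_1$ and $w_0\in L^p_c$, $p>2$. The massless case was left open there. The same authors treated it in \cite{GLS2} for $m_\eps=\eps^am_1$, $\cJ_\eps=\eps^{a+2}\cJ_1$, $a>0$ and $\gamma\neq0$, when $w_0$ is \emph{bounded and vanishes near the body}. Glass, Munnier and Sueur \cite{GMS} considered irrotational flows in a cavity. Glass and Sueur \cite{GS} considered several bodies in a cavity, again with bounded vorticity vanishing near the small bodies, and with nonzero circulation around the light ones.

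Our assumptions on the body are only the following:
\begin{equation}\label{H0}
\cS_0^\eps\subset\overline B(0,\eps),\qquad m_\eps\to m\in[0,\infty),\qquad\sup_\eps\cJ_\eps<\infty .
\end{equation}
The shapes $\cS_0^\eps$ need not be related to each other. The data $\gamma,\ell_0,r_0$ are fixed. Each initial vorticity $w_0^\eps$ vanishes in $\cS_0^\eps$ and outside a fixed ball, and belongs to $L^q$ for some $q>2$ which may depend on $\eps$. We assume one of the following.
\begin{itemize}
\item[(A$_p$)] For some $p\in[1,\infty)$, $w_0^\eps\to w_0$ in $L^p$. If $p=1$ we also ask that $\Lambda_\eps:=1+\int|w_0^\eps|\ln^+|w_0^\eps|$ be $O(|\ln\eps|)$ and, when $m=0$, that $m_\eps\Lambda_\eps\to0$. (For $p>1$, $\Lambda_\eps$ is bounded.)
\item[(B)] $\gamma\geq0$, $w_0^\eps\geq0$, $w_0^\eps$ converges weakly-$*$ to a measure $w_0$, and
\[
\iint\ln^+\frac1{|x-y|}\,w_0^\eps(x)w_0^\eps(y)\,dx\,dy+\gamma\sup_{x\in\cS_0^\eps}\int\ln^+\frac1{|x-y|}\,w_0^\eps(y)\,dy\leq C .
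\]
In this case we put $\Lambda_\eps:=1$.
\end{itemize}
For $w_0\in L^p_c$ with $p>2$, bounded data included, one may take the restriction of $w_0$ to $\cF_0^\eps$. Every $w_0\in L^1_c$ is reached under (A$_1$), by truncating it at a height which grows slowly enough. Hypothesis (B) covers every compactly supported measure $w_0\geq0$ with finite logarithmic energy and finite logarithmic potential at $0$: mollify it radially at scale $\eps$ and restrict. An example is arc length on a smooth curve, which may pass through $0$.

For $p\leq2$ the quantities $\tilde u(t,h)$ and $wH(\cdot-h)$ need not make sense, so we use the symmetrization of Delort \cite{Delort} and Schochet \cite{Schochet}. For a finite measure $\sigma$ let
\[
\cB[\sigma,\varphi]:=\iint H_\varphi\,d\sigma\,d\sigma,\qquad H_\varphi(x,y):=\tfrac12\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot H(x-y),\qquad H_\varphi(x,x):=0 .
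\]
Note that $|H_\varphi|\leq\|\nabla^2\varphi\|_\infty$. Let $\mathcal{M}$ be the space of finite measures on $\R^2$ with its weak-$*$ topology. We call $(w,h)$ a \emph{weak solution} of \eqref{VW1}--\eqref{VW2} if $w\in C^0([0,T];\mathcal{M})$ has no atoms, $h$ is continuous ($C^1$ if $m>0$), and $\Omega:=w+\gamma\delta_h$ satisfies
\begin{equation}\label{Weak}
\Big[\int\varphi\,d\Omega+m(h')^\perp\cdot\nabla\varphi(h)\Big]_0^t=\int_0^t\Big(\cB[\Omega,\varphi]+m(h')^\perp\cdot\nabla^2\varphi(h)h'\Big)\,ds
\end{equation}
for all $\varphi\in C_c^\infty(\R^2)$ and $t\in[0,T]$. Terms containing $m$ are omitted when $m=0$. Finally we fix a smooth radial function $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$, and we set $\chi_\delta:=\chi(\cdot/\delta)$.

Here is the main result.

\begin{Theorem}\label{MR}
Assume \eqref{H0}, $(m,\gamma)\neq(0,0)$, and either {\rm(A$_p$)} or {\rm(B)}. Let $(h^\eps,r^\eps,u^\eps)$ be solutions given by Theorem \ref{ThmCauchy} and let $T>0$. Every sequence $\eps\to0$ has a subsequence along which
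\begin{itemize}
\item $h^\eps\to h$ in $C^0([0,T])$, and in $C^1([0,T])$ if $m>0$,
\item $w^\eps\to w$ in $C^0([0,T];\mathcal{M})$,
\item $u^\eps\to\tilde u+\gamma H(\cdot-h)$ in $C^0([0,T];L^q_{loc}(\R^2))$ for all $q<2$,
\end{itemize}
where $(w,h)$ is a weak solution of \eqref{VW1}--\eqref{VW2} with $w(0)=w_0$, $h(0)=0$ and, if $m>0$, $h'(0)=\ell_0$. Under {\rm(A$_p$)} one has in addition:
\begin{itemize}
\item[(i)] If $p>1$, then $w^\eps\to w$ strongly in $C^0([0,T];L^p(\R^2))$, and $w$ is a renormalized solution: $\beta(w)$ solves the linear equation \eqref{VW1}, with the same $\tilde u$ and $h$, for every bounded Lipschitz $\beta$ with $\beta(0)=0$.
\item[(ii)] If $p\geq4/3$, then \eqref{VW2} holds with a principal value: with $\tilde u_\delta:=((1-\chi_\delta)H)*w$,
\begin{equation}\label{PV}
\gamma h(t)+m(h'(t)-\ell_0)^\perp=\lim_{\delta\to0}\ \gamma\int_0^t\tilde u_\delta(s,h(s))\,ds\quad\text{uniformly on }[0,T].
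\end{equation}
\item[(iii)] If $p>2$, then \eqref{VW1} holds in the sense of distributions and \eqref{VW2} holds classically.
\end{itemize}
\end{Theorem}

For $m=\gamma=0$ equation \eqref{VW2} is empty. The next result shows that no law independent of the shape can replace it, so that this case has to be excluded from Theorem \ref{MR}.

\begin{Theorem}\label{Zero}
Assume \eqref{H0}, $m=\gamma=0$ and {\rm(A$_p$)} with $p>1$, and let $T>0$.
\begin{itemize}
\item[(i)] Along a subsequence, $w^\eps\to w$ in $C^0([0,T];L^p(\R^2))$ and $u^\eps\to K[w]$ in $C^0([0,T];L^q_{loc}(\R^2))$ for $q<2$, where $w$ is a renormalized solution of the Euler equation in $\R^2$.
\item[(ii)] If $p>2$, $m_\eps\geq\eps^{2-2/p}$ and $\cJ_\eps/(\eps^2m_\eps)$ stays between two positive constants, then
\[
\sup_{[0,T]}|(h^\eps)'-\ell_0|\leq C\eps^{2-2/p}/m_\eps .
\]
\item[(iii)] Take $w_0^\eps=0$, $\ell_0=(1,1)$, $r_0=0$, $m_\eps=\eps^2$ and $\cJ_\eps=\eps^4/4$. For the discs $\overline B(0,\eps)$ one has $h^\eps(t)=t\ell_0$. For the ellipses $\{x_1^2+4x_2^2\leq\eps^2\}$ one has $h^\eps(t)\to t\bar\ell$ with $\bar\ell\notin\{0,\ell_0\}$.
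\end{itemize}
\end{Theorem}

Thus, for bounded vorticity, zero circulation, $m_\eps=\eps^a$ and $\cJ_\eps$ of order $\eps^{a+2}$, the body keeps its initial velocity in the limit for every $a<2$. This fails at $a=2$, which is the case of a fixed density.

\begin{Remark}
Global weak solutions of \eqref{VW1}--\eqref{VW2} were known for $p>2$, see \cite{MP,LMN,GLS1,LM2}. To our knowledge, their existence for $p\leq2$ and for vortex sheets, which follows from Theorem \ref{MR}, is new. For $m=0$, \eqref{Weak} is the formulation of Poupaud \cite{Poupaud} with no defect measure; compare with Miot \cite{Miot}.
\end{Remark}

\begin{Remark}
The whole family converges whenever the limit is unique. For $m=0$, $\gamma\neq0$ and $w_0\in L^\infty_c$, uniqueness holds if $w_0$ is constant near $0$ \cite{LM1}. By a recent preprint of Meyer \cite{Meyer}, it also holds if $w_0(x)=w_0(0)+O(|x|^a)$ with $a>2$.
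\end{Remark}

\begin{Remark}
Theorem \ref{MR} says nothing about the rotation. It gives no uniform bound on $(h^\eps)''$ when $m>0$, nor on $(h^\eps)'$ when $m=0$; such bounds are proved in \cite{GLS1,GLS2,GS} under their stronger assumptions. Sheets whose sign is opposite to that of $\gamma$ are not covered. We do not know whether the exponent in Theorem \ref{Zero}(ii) is optimal for finite $p$.
\end{Remark}

The proofs in \cite{GLS2,GMS,GS} expand the pressure force in powers of $\eps$ and bound the velocity of the body by a modulated energy. We avoid both steps. The energy shows that a light body has a small impulse, even if its velocity is large. The balance of impulse in a small ball then controls its \emph{position}, because the fluid in that ball carries much less vorticity than $|\gamma|$. Several tools are borrowed. The energy is that of \cite{GLS1}. Test functions which are affine near a vortex are classical for Ginzburg--Landau vortices \cite{CJ}, and modifying test functions near a small body is standard for viscous fluids, see for instance \cite{HI}. The non-concentration estimate for sheets follows Majda \cite{Majda}, and the renormalization across a point vortex adapts Lacave and Miot \cite{LM1}.

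Section \ref{Sec:Vel} represents the velocity in a way which does not see the shape. Section \ref{Sec:Cons} gives the weak form of the equations and the conserved quantities, and Section \ref{Sec:APE} the a priori estimates. The pressure force is dealt with in Section \ref{Sec:PF}. Theorems \ref{MR} and \ref{Zero} are proved in Sections \ref{Sec:Lim} and \ref{Sec:Zero}. Two lemmas are postponed to Section \ref{Sec:TR}.

\section{Representation of the velocity}\label{Sec:Vel}

Until Section \ref{Sec:Lim} we drop the superscript $\eps$ on the solution. Constants $C$ may depend on $T$, on the exponents and on the bounds in the hypotheses, but not on $\eps$, on $t\in[0,T]$ or on the shape. We write $\|\sigma\|$ for the total variation of a measure, $\langle x\rangle:=(1+|x|^2)^{1/2}$, and
\[
\psi:=G*w,\qquad\alpha:=\int w,\qquad\Omega:=w+\gamma\delta_h .
\]
Note that $\cS(t)\subset\overline B(h(t),\eps)$ and $\|\Omega\|\leq C$.

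\subsection{Velocity decomposition}

Let $\psi_D$ be the bounded solution of $\Delta\psi_D=w$ in $\cF$ which vanishes on $\partial\cS$. It belongs to $C^1(\overline\cF)$ and $\nabla\psi_D=O(|x|^{-2})$. Let $\Psi\geq0$ be the harmonic function in $\cF$ which vanishes on $\partial\cS$ and for which $\Psi-G$ is bounded at infinity. Let $v=O(|x|^{-2})$ be the harmonic gradient field in $\cF$ which has the same normal trace as $u$. By \cite[Proposition 3]{GLS1},
\begin{equation}\label{Dec0}
u=\nabla^\perp\psi_D+(\gamma+\alpha)\nabla^\perp\Psi+v\quad\text{in }\cF .
\end{equation}
We extend $\psi_D$, $\Psi$ and $v$ by $0$ in $\cS$.

\begin{Lemma}\label{LemRep}
There are measures $\mu,\nu$ on $\partial\cS$, with continuous densities, such that $\mu$ is a probability, $\int d\nu=0$, $\|\nu\|\leq2\|w\|_1$, and
\begin{equation}\label{Pot}
\Psi=G*\mu-c_\eps,\qquad\psi_D+\alpha\Psi=\psi+G*\nu-\int\psi\,d\mu\qquad\text{in }\R^2,
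\end{equation}
where $c_\eps$ does not depend on time. In particular
\begin{equation}\label{Dec}
u=K[w+\nu+\gamma\mu]+v\quad\text{in }\cF .
\end{equation}
\end{Lemma}

\begin{proof}
In $\mathcal{D}'(\R^2)$ we have $\Delta\Psi=\mu:=-\partial_n\Psi\,dl$ and $\Delta\psi_D=w-\hat w$, where $\hat w:=\partial_n\psi_D\,dl$. The flux through large circles gives $\int d\mu=1$ and $\int d\hat w=\alpha$. By the maximum principle $\mu\geq0$, and $\hat w\geq0$ whenever $w\geq0$. Hence $\|\hat w\|\leq\|w\|_1$ by linearity. Put $\nu:=\alpha\mu-\hat w$.

By Liouville's theorem, $G*\mu-\Psi$ and $\psi+G*\nu-\psi_D-\alpha\Psi$ are constant. The first constant is invariant under rigid motions. To find the second, integrate against $\mu$ and use $\int G*\nu\,d\mu=\int G*\mu\,d\nu=0$.
\end{proof}

Since $\psi+G*\nu$ is constant on $\cS$ and $\nu$ has zero mass,
\begin{equation}\label{NuPos}
\int\psi\,d\nu=-\int G*\nu\,d\nu=\|K[\nu]\|_{L^2(\R^2)}^2 .
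\end{equation}

\subsection{Approximation of the velocity}

We measure the motion of the body by
\[
E:=m_\eps|h'|^2+\cJ_\eps r^2+\|v\|_2^2,\qquad\eta:=\eps\,(1+\sqrt E).
\]

\begin{Lemma}\label{LemApp}
For $1<q<2$ one has
\begin{gather}
\|v\|_2\leq C\eps(|h'|+\eps|r|),\label{Kelvin}\\
|u-K[\Omega]|\leq C\eta\,|x-h|^{-2}\quad\text{for }|x-h|\geq2\eps,\label{Far}\\
\|u\|_{L^1(B(h,2\eps))}\leq C\eta,\qquad\|u-K[\Omega]\|_{L^q(\R^2)}\leq C\eps^{2/q-1}(1+\sqrt E).\label{Near}
\end{gather}
\end{Lemma}

\begin{proof}
Being a gradient, $v$ has the least $L^2(\cF)$ norm among the divergence-free fields with its normal trace. Comparing it with $\nabla^\perp\big[\chi_\eps(x-h)\big(\frac r2|x-h|^2-(h')^\perp\cdot(x-h)\big)\big]$ gives \eqref{Kelvin}.

Let $b=O(|x|^{-2})$ be divergence-free and curl-free in $\cF$. Outside $\overline B(h,\eps)$ we have $b_1-ib_2=\sum_{k\geq2}a_k(z-h)^{-k}$, and $\sum\frac\pi{k-1}|a_k|^2\eps^{2-2k}\leq\|b\|_{L^2(\cF)}^2$ by orthogonality. Therefore
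\begin{equation}\label{Laurent}
|b(x)|\leq C\eps\|b\|_{L^2(\cF)}|x-h|^{-2}\quad\text{for }|x-h|\geq2\eps .
\end{equation}
In $\cF$ we have $u-K[\Omega]=K[\sigma]+v$, where $\sigma:=\nu+\gamma(\mu-\delta_h)$ has zero mass, is supported in $\overline B(h,\eps)$ and satisfies $\|\sigma\|\leq C$. Thus $|K[\sigma]|\leq C\eps|x-h|^{-2}$ for $|x-h|\geq2\eps$, and \eqref{Far} follows from \eqref{Laurent} with $b=v$.

Finally let $1\leq q<2$. Any measure $\sigma$ satisfies $\|K[\sigma]\|_{L^q(B(h,2\eps))}\leq C\eps^{2/q-1}\|\sigma\|$, and $\|v\|_{L^q(B(h,2\eps))}\leq C\eps^{2/q-1}\sqrt E$ by H\"older's inequality. Together with \eqref{Dec} and \eqref{Far} this gives \eqref{Near}.
\end{proof}

\section{Weak form of the equations and conserved quantities}\label{Sec:Cons}

\subsection{Momentum equation}

For $\varphi\in C_c^\infty(\R^2)$, Stokes' formula reads
\begin{equation}\label{Stokes}
-\int_\cF u\cdot\nabla^\perp\varphi=\int w\varphi+\int_{\partial\cS}\varphi\,u\cdot\tau\,dl .
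\end{equation}
Define
\[
d:=\int_{\partial\cS}(x-h)\,u\cdot\tau\,dl,\qquad d_2:=\int_{\partial\cS}|x-h|^2u\cdot\tau\,dl,\qquad D:=m_\eps(h')^\perp+d .
\]
Up to a rotation, $D$ is the impulse of the body. We shall often use, component by component, the function
\[
\zeta_\delta(x):=x\chi_\delta(x),\qquad|\zeta_\delta|\leq2\delta,\quad|\nabla\zeta_\delta|\leq C,\quad|\nabla^2\zeta_\delta|\leq C/\delta .
\]
Taking $\varphi=\zeta_\eps(x-h)$ and $\varphi=|x-h|^2\chi_\eps(x-h)$ in \eqref{Stokes}, and using \eqref{Near}, we get
\begin{equation}\label{Estd}
|d|+\eps^{-1}|d_2|\leq C\|u\|_{L^1(B(h,2\eps))}+C\eps\|w\|_{L^1(B(h,2\eps))}\leq C\eta .
\end{equation}

A \emph{test function} is an element of $C^1([s,t];C_c^\infty(\R^2))$. We say that it is \emph{$\delta$-affine along $h$} if at each time it is an affine function of $x$ on $B(h,\delta)$. Its time derivative is then affine on the same ball. Put
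\[
L(\varphi):=\int\varphi\,d\Omega+D\cdot\nabla\varphi(h),\qquad\cQ(\varphi):=-\int_\cF u\otimes u:\nabla\nabla^\perp\varphi .
\]

\begin{Lemma}\label{LemMom}
If $\varphi$ is $\delta$-affine along $h$ with $\delta>\eps$, then $[L(\varphi)]_s^t=\int_s^t\big(L(\partial_t\varphi)+\cQ(\varphi)\big)$.
\end{Lemma}

\begin{proof}
The field $\Phi:=\nabla^\perp\varphi$ is divergence-free, and constant in $x$ on $B(h,\delta)$. Since $\cF(t)$ moves with the fluid, \eqref{Euler} gives
\begin{equation}\label{Reynolds}
\frac d{dt}\int_\cF u\cdot\Phi=\int_\cF\big(u\cdot\partial_t\Phi+u\otimes u:\nabla\Phi\big)-\int_{\partial\cS}Pn\cdot\Phi\,dl .
\end{equation}
By \eqref{Newton} the last integral equals $m_\eps h''\cdot\Phi(h)=\frac d{dt}[m_\eps h'\cdot\Phi(h)]-m_\eps h'\cdot\partial_t\Phi(h)$. It remains to observe that, by \eqref{Stokes}, $L(\varphi)=-\int_\cF u\cdot\Phi-m_\eps h'\cdot\Phi(h)$, and likewise for $\partial_t\varphi$.
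\end{proof}

\subsection{Impulses and energy}

The following classical conservation laws are checked in Section \ref{Sec:TR}.

\begin{Lemma}\label{LemImp}
The quantities
\[
\int xw+\gamma h+D\qquad\text{and}\qquad\int|x|^2w+\gamma|h|^2+2h\cdot D+d_2-2\cJ_\eps r
\]
do not depend on time.
\end{Lemma}

In our notation, the conserved energy of \cite[Proposition 4]{GLS1} is
\begin{equation}\label{NRJ0}
E-\int w\psi_D-2(\gamma+\alpha)\int w\Psi .
\end{equation}
By \eqref{Pot} we have $\int w\Psi=\int\psi\,d\mu-\alpha c_\eps$ and $\int w(\psi_D+\alpha\Psi)=\int w\psi+\int\psi\,d\nu-\alpha\int\psi\,d\mu$. Substituting, and discarding a constant, we find that
\begin{equation}\label{NRJ}
\mathcal{H}:=E-\int w\psi-\int\psi\,d\nu-2\gamma\int\psi\,d\mu\quad\text{does not depend on time.}
\end{equation}

\section{A priori estimates}\label{Sec:APE}

The concentration of vorticity is measured by
\[
\kappa(\delta):=\limsup_{\eps\to0}\ \sup_{t\leq T,\ y\in\R^2}\ \int_{B(y,\delta)}|w^\eps(t,x)|\,dx .
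\]

\begin{Proposition}\label{PropAPE}
Assume {\rm(A$_p$)}, or assume {\rm(B)} and $(m,\gamma)\neq(0,0)$. Then $\kappa(\delta)\to0$ as $\delta\to0$, and for small $\eps$
\begin{equation}\label{EstE}
E(t)\leq C\Big(\Lambda_\eps+|\gamma|\sup_{s\leq t}\ln\langle h(s)\rangle\Big),\qquad t\in[0,T].
\end{equation}
\end{Proposition}

In both cases $E(0)\leq C$, by \eqref{H0} and \eqref{Kelvin}.

\subsection{Integrable vorticity}

Assume (A$_p$). The assertion on $\kappa$ follows from equimeasurability and from the convergence of $w_0^\eps$ in $L^1$.

Let $f:=\min(|w|,1)$ and $M(t):=\int f\langle x\rangle$, so that $M(0)\leq C$. As $f$ is bounded in $L^1\cap L^\infty$, we have $\int f|K[\sigma]|\leq C\|\sigma\|$ for any measure $\sigma$. Hence \eqref{Renorm} and \eqref{Dec} give
\begin{equation}\label{EstM}
M'\leq\int f|u|\leq C(1+\sqrt E).
\end{equation}
We use the inequality $ab\leq a\ln^+a+e^b$ for $a,b\geq0$, and the conservation of $\int|w|\ln^+|w|$. Separating $\{|w|\leq1\}$ from $\{|w|>1\}$, we get $\int|w|\ln\langle x\rangle\leq\Lambda_\eps+M$. We also get
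\[
\int|w(y)|\ln^+\frac1{|x-y|}\,dy\leq\Lambda_\eps+2\pi .
\]
The remaining part $\ln^+|x-y|$ of the logarithm is $1$-Lipschitz and at most $\ln\langle x\rangle+\ln\langle y\rangle$. Therefore
\[
|\psi(x)|\leq C\big(\Lambda_\eps+M+\ln\langle x\rangle\big),\qquad\sup_\cS\psi-\inf_\cS\psi\leq C\Lambda_\eps .
\]
Since $\nu$ has zero mass, the second bound gives $|\int\psi\,d\nu|\leq C\Lambda_\eps$. Using these bounds in \eqref{NRJ} at times $0$ and $t$, we obtain $E\leq C(\Lambda_\eps+M+|\gamma|\ln\langle h\rangle)$. With \eqref{EstM} and Gronwall's lemma this proves \eqref{EstE}.

\subsection{Vortex sheets}

Assume (B), so that $w\geq0$ at all times. By \eqref{NuPos} and (B) at time $0$, we have $\mathcal{H}\leq C$. Let $I[\sigma]:=\iint G(x-y)\,d\sigma\,d\sigma$. By \eqref{NuPos} again,
\[
\mathcal{H}=E-I[w+\nu]-2\gamma\int\psi\,d\mu .
\]
For $\eps\leq\delta\leq1/3$, let $I_\delta$ be defined like $I$, with the kernel $G_\delta(x):=\frac1{4\pi}\ln(\delta^2+|x|^2)$. The difference
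\[
G_\delta(x)-G(x)=\frac1{4\pi}\int_0^\infty e^{-s|x|^2}\big(1-e^{-s\delta^2}\big)\frac{ds}s
\]
is a positive definite kernel. Moreover $|G_\delta*\nu|\leq C\eps/\delta\leq C$. Hence
\[
-I[w+\nu]\geq-I_\delta[w+\nu]\geq-I_\delta[w]-C .
\]
Now $-4\pi G_\delta(x)\geq\mathbf 1_{|x|\leq2\delta}\ln\frac1{5\delta^2}-2|x|$ and $G(x)\leq|x|$. Since $w$ and $\gamma$ are nonnegative, with $N:=\int|x|^2w$ we deduce
\begin{equation}\label{Sheet}
E+\frac1{4\pi}\ln\frac1{5\delta^2}\ \sup_y\Big(\int_{B(y,\delta)}w\Big)^2\leq C\big(1+\sqrt N+|h|\big).
\end{equation}

Let $\bar E:=1+\sup_{[0,T]}E$, which is finite for each $\eps$. By \eqref{Estd}, $|D|+|d_2|+|\cJ_\eps r|\leq C\bar E^{1/2}$. So Lemma \ref{LemImp} gives
\[
N+\gamma|h|^2\leq C(1+|h|)\bar E^{1/2}.
\]
If $\gamma>0$ this implies $N+|h|^2\leq C\bar E$. If $\gamma=0$, then $m>0$, so $|h|\leq C\bar E^{1/2}$ and the same bound holds. Then \eqref{Sheet} yields $\bar E\leq C\bar E^{1/2}$, that is $\bar E\leq C$. Going back to \eqref{Sheet}, we get $\kappa(\delta)\leq C|\ln\delta|^{-1/2}$. Proposition \ref{PropAPE} is proved. \qed

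\section{Pressure force}\label{Sec:PF}

In Lemma \ref{LemMom} the pressure force has been traded for the flux $\cQ(\varphi)$, which involves the velocity only at distance at least $\delta$ from $h$. At that distance the body looks like a point vortex.

\begin{Proposition}\label{PropBal}
If $\varphi$ is $\delta$-affine along $h$ on $[s,t]$ and $\delta\geq2\eps$, then
\begin{equation}\label{Bal}
\bigg|[L(\varphi)]_s^t-\int_s^t\big(L(\partial_t\varphi)+\cB[\Omega,\varphi]\big)\bigg|\leq C\int_s^t\|\nabla^2\varphi\|_\infty\Big(\frac\eta\delta+\frac{\eta^2}{\delta^2}\Big).
\end{equation}
\end{Proposition}

\begin{proof}
We work at a fixed time and compare $\cQ(\varphi)$ with $\cB[\Omega,\varphi]$.

\noindent{\bf 1.} Let $\Omega'$ be obtained from $\Omega$ by replacing $\delta_h$ with a smooth probability density, radial about $h$ and supported in $B(h,\delta')$, where $\delta'<\delta$. Then $U:=K[\Omega']$ equals $K[\Omega]$ outside $B(h,\delta)$. Using $(U\cdot\nabla)U=\nabla|U|^2/2+\Omega'U^\perp$ and the oddness of $H$, we find
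\[
-\int K[\Omega]\otimes K[\Omega]:\nabla\nabla^\perp\varphi=\int\Omega'\,U\cdot\nabla\varphi=\cB[\Omega',\varphi].
\]
The function $H_\varphi$ is bounded, continuous off the diagonal, and zero on $B(h,\delta)\times B(h,\delta)$. So the right-hand side tends to $\cB[\Omega,\varphi]$ as $\delta'\to0$.

\noindent{\bf 2.} By scaling, $\sup_y\int_{|x|>\delta}|x-y|^{-1}|x|^{-2}\,dx\leq C/\delta$. With \eqref{Far} this gives
\[
\int_{|x-h|>\delta}\big|u\otimes u-K[\Omega]\otimes K[\Omega]\big|\leq C\int_{|x-h|>\delta}\Big(\frac{\eta\,|K[\Omega]|}{|x-h|^2}+\frac{\eta^2}{|x-h|^4}\Big)\leq C\Big(\frac\eta\delta+\frac{\eta^2}{\delta^2}\Big).
\]
The conclusion follows from Lemma \ref{LemMom}.
\end{proof}

\section{Passage to the limit}\label{Sec:Lim}

We now prove Theorem \ref{MR}. The superscripts $\eps$ are restored, and $\eps$ runs through a sequence.

\subsection{Compactness for the solid}

Fix $R>0$ and let $[0,T_\eps]\subset[0,T]$ be the largest interval on which $|h^\eps|\leq R$. On this interval $E^\eps\leq C_R\Lambda_\eps$ by \eqref{EstE}. Hence $\eta^\eps$ and $d^\eps$ tend to $0$ uniformly. When $m=0$ so does $D^\eps$, because $m_\eps|(h^\eps)'|\leq(m_\eps E^\eps)^{1/2}$. In this subsection, $o(1)$ denotes a quantity which tends to $0$ with $\eps$, uniformly in time, for fixed $R$ and $\delta$. The other constants depend neither on $R$ nor on $\delta$.

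\medskip\noindent{\bf 1.} \emph{The case $m=0$, $\gamma\neq0$.} Let $s\leq t\leq T_\eps$ be such that $|h^\eps-h^\eps(s)|\leq\delta/2$ on $[s,t]$. The function $\varphi:=\zeta_\delta(x-h^\eps(s))$ is independent of time and $\delta/2$-affine along $h^\eps$ on $[s,t]$. It satisfies
\[
L^\eps(\varphi)=\int w^\eps\varphi+\gamma\big(h^\eps-h^\eps(s)\big)+D^\eps,\qquad\Big|\int w^\eps\varphi\Big|\leq2\delta\kappa(2\delta)+o(1),\qquad|\cB[\Omega^\eps,\varphi]|\leq\frac C\delta .
\]
So \eqref{Bal} gives
\begin{equation}\label{Key}
|\gamma|\,|h^\eps(t)-h^\eps(s)|\leq C_0\Big(\delta\kappa(2\delta)+\frac{t-s}\delta\Big)+o(1).
\end{equation}
Choose $\delta_0$ with $C_0\kappa(2\delta_0)\leq|\gamma|/8$ and put $c_0:=|\gamma|/(8C_0)$. For $\delta\leq\delta_0$ and $t-s\leq c_0\delta^2$, the right-hand side of \eqref{Key} is at most $|\gamma|\delta/4+o(1)$. So for small $\eps$, the distance $|h^\eps(t)-h^\eps(s)|$ cannot reach $\delta/2$ within a time $c_0\delta^2$.

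With $\delta=\delta_0$ this bounds $|h^\eps|$ on $[0,T_\eps]$ by $\delta_0+T/(c_0\delta_0)$. Choosing $R$ larger than this number, we get $T_\eps=T$. With arbitrary $\delta\leq\delta_0$ it shows that the sequence $(h^\eps)$ is equicontinuous. A subsequence therefore converges uniformly to some $h$. This limit satisfies \eqref{Key} without the term $o(1)$, whenever $\delta\leq\delta_0$ and $t-s\leq c_0\delta^2$. Taking $\delta=A(t-s)^{1/2}$, letting $t-s\to0$ and then $A\to\infty$, we obtain
\begin{equation}\label{Half}
\sup_{|t-s|\leq\delta^2}|h(t)-h(s)|=o(\delta)\quad\text{as }\delta\to0 .
\end{equation}

\noindent{\bf 2.} \emph{The case $m>0$.} We use $\varphi:=\zeta_\delta(x-h^\eps(t))$. Then $L^\eps(\varphi)=D^\eps+O(\delta)$ and $|L^\eps(\partial_t\varphi)|\leq C|(h^\eps)'|$. So \eqref{Bal} gives, for $s\leq t\leq T_\eps$,
\[
m_\eps|(h^\eps)'(t)-(h^\eps)'(s)|\leq C\Big(\delta+\frac{t-s}\delta+\int_s^t|(h^\eps)'|\Big)+o(1).
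\]
With $s=0$ and $\delta=1$, Gronwall's lemma bounds $(h^\eps)'$ independently of $R$ for small $\eps$. Hence $T_\eps=T$ if $R$ is large. With arbitrary $\delta$ we see that $((h^\eps)')$ is equicontinuous. A subsequence of $(h^\eps)$ converges in $C^1([0,T])$, and \eqref{Half} holds trivially.

\medskip
In both cases we now know that, uniformly on $[0,T]$,
\begin{equation}\label{Summary}
E^\eps=O(|\ln\eps|),\qquad\eta^\eps\to0,\qquad D^\eps\to m(h')^\perp .
\end{equation}

\subsection{Compactness for the fluid}\label{Sec:Fluid}

Let $\varphi\in C_c^\infty(\R^2)$. The function $(1-\chi_\delta(x-h^\eps(s)))\varphi(x)$ vanishes on $B(h^\eps(t),\delta/2)$ when $|t-s|$ is less than some number independent of $\eps$. For such times, \eqref{Bal} gives
\[
\Big|\int\varphi\,\big(w^\eps(t)-w^\eps(s)\big)\Big|\leq C_\varphi\,\kappa(2\delta)+C_{\varphi,\delta}|t-s|+o(1).
\]
By Ascoli's theorem, a subsequence of $(w^\eps)$ converges to some $w$ in $C^0([0,T];\mathcal{M})$. Since $|w(t)|(B(y,\delta))\leq\kappa(\delta)$, the limit has no atoms.

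Split $H=\chi_\delta H+(1-\chi_\delta)H$. The first part is small in $L^q$ for $q<2$, and the second is Lipschitz and vanishes at infinity. It follows that $K[w^\eps]\to K[w]$ in $C^0([0,T];L^q_{loc})$. The convergence of $u^\eps$ is then a consequence of \eqref{Near} and \eqref{Summary}.

\subsection{Characterization of the limit}

From now on $\Omega=w+\gamma\delta_h$ and $L(\varphi)=\int\varphi\,d\Omega+m(h')^\perp\cdot\nabla\varphi(h)$ refer to the limit.

\medskip\noindent{\bf 1.} \emph{Test functions which are affine near the vortex.} At each time, $\cB[\Omega^\eps,\varphi]\to\cB[\Omega,\varphi]$. Indeed $(1-\chi_\lambda(x-y))H_\varphi(x,y)$ is continuous and vanishes at infinity in $\R^4$, so its integral converges. The rest of $H_\varphi$ contributes at most $C_\varphi\kappa(2\lambda)+o(1)$, since the Dirac mass does not interact with itself, and we let $\lambda\to0$.

A function which is $\delta$-affine along $h$ is $\delta/2$-affine along $h^\eps$ for small $\eps$. So \eqref{Bal}, \eqref{Summary} and dominated convergence give
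\begin{equation}\label{LimAff}
[L(\varphi)]_s^t=\int_s^t\big(L(\partial_t\varphi)+\cB[\Omega,\varphi]\big)\quad\text{if $\varphi$ is $\delta$-affine along $h$ for some $\delta>0$.}
\end{equation}

\noindent{\bf 2.} \emph{General test functions.} Extend $h$ outside $[0,T]$, by constants if $m=0$ and as a $C^1$ function if $m>0$. Let $g=g_\delta$ be its mollification at the time scale $\delta^2$. By \eqref{Half},
\begin{equation}\label{Propg}
\|g-h\|_\infty=o(\delta),\qquad\|g'\|_\infty=o(1/\delta),
\end{equation}
and $g'\to h'$ uniformly if $m>0$. Given $\varphi\in C_c^\infty(\R^2)$, set
\[
\varphi_\delta(t,x):=\varphi(x)-\chi_\delta(x-g)\big[\varphi(x)-\varphi(g)-\nabla\varphi(g)\cdot(x-g)\big].
\]
For small $\delta$ this function is $\delta/2$-affine along $h$. By Taylor's formula,
\[
|\varphi_\delta-\varphi|\leq C\delta^2,\qquad|\nabla\varphi_\delta-\nabla\varphi|\leq C\delta,\qquad|\nabla^2\varphi_\delta|\leq C,\qquad|\partial_t\varphi_\delta|\leq C\delta|g'|=o(1).
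\]
Moreover $\nabla\partial_t\varphi_\delta(h)=\nabla^2\varphi(g)g'$. The functions $H_{\varphi_\delta}$ are uniformly bounded and converge to $H_\varphi$ at every point of $\R^4$. Letting $\delta\to0$ in \eqref{LimAff} for $\varphi_\delta$, we obtain \eqref{Weak}. The initial conditions follow from the convergences, which are uniform in time.

\subsection{Strong convergence of the vorticity}\label{Sec:Strong}

We prove (i). The next lemma is established in Section \ref{Sec:TR}.

\begin{Lemma}\label{LemRen}
Let $p>1$, $w\in L^\infty(0,T;L^1\cap L^p)$ and $U:=K[w]+\gamma H(\cdot-h)$, where $h$ satisfies \eqref{Half} if $\gamma\neq0$. Let $z\in L^\infty(0,T;L^1\cap L^\infty)$ be weakly continuous in time with values in $L^2$ and solve $\partial_tz+\div(zU)=0$. Then $\|z(t)\|_2$ is constant.
\end{Lemma}

Let $\beta$ be bounded and Lipschitz with $\beta(0)=0$. The functions $z^\eps:=\beta(w^\eps)$ are bounded in $L^\infty(0,T;L^1\cap L^\infty)$. By \eqref{Renorm} and Ascoli's theorem, a subsequence converges to some $z$ weakly in $L^2$, uniformly in time. As $u^\eps\to U$ in $C^0([0,T];L^1_{loc})$, the limit solves $\partial_tz+\div(zU)=0$, and $z(0)=\beta(w_0)$. By Lemma \ref{LemRen},
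\[
\|z^\eps(t)\|_2=\|\beta(w_0^\eps)\|_2\longrightarrow\|\beta(w_0)\|_2=\|z(t)\|_2 .
\]
Hence $z\in C^0([0,T];L^2)$, and $z^\eps(t_\eps)\to z(t)$ strongly whenever $t_\eps\to t$. That is, $z^\eps\to z$ in $C^0([0,T];L^2)$.

Apply this to the truncations $\beta_k$ at height $k\in\mathbb{N}$, with a diagonal extraction. The sets $\{w^\eps(t)\neq0\}$ have bounded measure, so each sequence $(\beta_k(w^\eps))$ is also Cauchy in $C^0([0,T];L^p)$. Moreover
\[
\|w^\eps(t)-\beta_k(w^\eps(t))\|_p=\|w_0^\eps-\beta_k(w_0^\eps)\|_p
\]
tends to $0$ as $k\to\infty$, uniformly in $\eps$. Thus $w^\eps\to w$ in $C^0([0,T];L^p)$. Consequently $z=\beta(w)$ for every $\beta$, which proves (i).

\subsection{The equation of the solid}

We prove (ii) and (iii). If $p\geq4/3$, then $w\in C^0([0,T];L^{4/3})$ by (i). By H\"older's inequality, uniformly in $t$ and $y$,
\begin{equation}\label{43}
\int_{B(y,3\delta)}|w|=o(\delta^{1/2}),\qquad\int\frac{|w(x)|}{\delta+|x-y|}\,dx\leq C\delta^{-1/2}.
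\end{equation}
Let $\varphi=\zeta_\delta(\cdot-y)$. Then $H_\varphi(x,x')$ vanishes unless one of the two points lies in $B(y,2\delta)$. If $x'$ does, then $|H_\varphi(x,x')|\leq C/(\delta+|x-y|)$. So \eqref{43} gives
\begin{equation}\label{B43}
\cB[w,\varphi]=o(1),\qquad\text{and}\qquad|\cB[\Omega,\varphi]|\leq C\delta^{-1/2}\ \text{ if }|h-y|\leq\delta .
\end{equation}

\noindent{\bf 1.} Suppose $m=0$. For $t-s$ small, take $\delta=(t-s)^{1/2}$ and $y=h(s)$. By \eqref{Half} we may use $\varphi$ in \eqref{LimAff}, and \eqref{43}--\eqref{B43} yield $|h(t)-h(s)|\leq C(t-s)^{3/4}$. This bound is obvious when $m>0$. So in both cases \eqref{Propg} improves to
\begin{equation}\label{g43}
\|g-h\|_\infty\leq C\delta^{3/2},\qquad\|g'\|_\infty\leq C\delta^{-1/2}.
\end{equation}

\noindent{\bf 2.} Now use $\varphi=\zeta_\delta(x-g(t))$ in \eqref{LimAff}. By \eqref{43} and \eqref{g43},
\[
L(\varphi)=\gamma(h-g)+m(h')^\perp+o(1),\qquad L(\partial_t\varphi)=-\gamma g'+o(1).
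\]
By \eqref{B43}, for $i=1,2$,
\[
\cB[\Omega,\varphi_i]=\gamma\int\big(\nabla\zeta_{\delta,i}(x-g)-e_i\big)\cdot H(x-h)\,w(x)\,dx+o(1).
\]
Replacing $g$ by $h$ changes $\nabla\zeta_{\delta,i}$ by $O(\delta^{1/2})$, and only in the region $\delta/2\leq|x-h|\leq3\delta$. By \eqref{43} this changes the integral by $o(1)$. Since $\chi$ is radial, $(\nabla\zeta_{\delta,i}-e_i)\cdot H=(\chi_\delta-1)H_i$. As $H$ is odd, we conclude that $\cB[\Omega,\varphi]=\gamma\tilde u_\delta(t,h)+o(1)$. All these errors are uniform in time, and \eqref{PV} follows.

\medskip\noindent{\bf 3.} If $p>2$, then $\tilde u$ is continuous on $[0,T]\times\R^2$ and $\tilde u_\delta\to\tilde u$ uniformly. Differentiating \eqref{PV} gives \eqref{VW2}. Moreover $wH(\cdot-h)$ is locally integrable, so \eqref{VW1} follows from (i) with $\beta=\beta_k$ and $k\to\infty$. The proof of Theorem \ref{MR} is complete. \qed

\section{The case of a light body without circulation}\label{Sec:Zero}

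This section contains the proof of Theorem \ref{Zero}.

\subsection{Limit of the fluid}

Since $\gamma=0$, \eqref{EstE} gives $E^\eps\leq C$ wherever the body is. By \eqref{Near}, $u^\eps-K[w^\eps]\to0$ in $L^\infty(0,T;L^q)$ for $1<q<2$. In particular $u^\eps$ is bounded in $L^\infty(0,T;L^1_{loc})$. By \eqref{Renorm} with $\beta=\beta_k$, and by uniform integrability, the functions $t\mapsto\int\varphi w^\eps$ are equicontinuous for each $\varphi\in C_c^\infty$. As in Section \ref{Sec:Fluid}, along a subsequence $w^\eps\to w$ in $C^0([0,T];\mathcal{M})$ and $u^\eps\to K[w]$. The argument of Section \ref{Sec:Strong} makes no use of $h$ when $\gamma=0$, and it gives (i).

\subsection{Dense bodies}

We prove (ii) and drop the superscripts. Since $p>2$, $\|\nabla\psi\|_\infty\leq C$. Let $f:=\chi_\eps(x-h)(\psi-\psi(h))$, so that $\|\nabla f\|_2\leq C\eps$. By \eqref{NuPos},
\[
\|K[\nu]\|_2^2=\int f\,d\nu=-\int\nabla f\cdot\nabla(G*\nu)\leq C\eps\|K[\nu]\|_2 .
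\]
Hence $\|K[\nu]\|_2\leq C\eps$ and $0\leq\int\psi\,d\nu\leq C\eps^2$.

Put $V:=(E/m_\eps)^{1/2}$. The hypotheses give $V(0)\leq C$ and $|h'|+\eps|r|\leq CV$. By \eqref{Kelvin}, the field $b:=u-K[w]=K[\nu]+v$ satisfies $\|b\|_{L^2(\cF)}\leq C\eps(1+V)$. By \eqref{Laurent} and H\"older's inequality, $\|b\|_{L^{p'}(\cF)}\leq C\eps^{1-2/p}\|b\|_{L^2(\cF)}$. Therefore
\begin{equation}\label{wb}
\int|w||b|\leq C\eps^{2-2/p}(1+V).
\end{equation}
We have $K[w]\cdot\nabla\psi=0$ and $\int wK[w]=0$. So \eqref{Renorm} with $\beta(w)=w$ gives
\[
\frac d{dt}\int w\psi=2\int w\,b\cdot\nabla\psi,\qquad\frac d{dt}\int xw=\int wb .
\]
(For the first identity, replace $G$ by $G_\delta$ and let $\delta\to0$.) Dividing \eqref{NRJ} by $m_\eps\geq\eps^{2-2/p}$, we get $V(t)^2\leq C+C\int_0^t(1+V)$. Hence $V\leq C$.

Now the first inequality in \eqref{Estd} gives $|d|\leq C(\eps^2+\eps^{3-2/p})\leq C\eps^2$. By Lemma \ref{LemImp} and \eqref{wb}, $|D(t)-D(0)|\leq C\eps^{2-2/p}$. Since $D=m_\eps(h')^\perp+d$, (ii) follows.

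\subsection{Dependence on the shape}

We prove (iii). By scaling, $h^\eps(t)=\eps h^1(t/\eps)$, so it is enough to consider $\eps=1$. The flow is potential, and the position $h$ and the angle $\theta$ of the body obey Kirchhoff's equations \cite[Chapter VI]{Lamb}. These are the Euler--Lagrange equations of the total kinetic energy
\[
\tfrac12\,h'\cdot A(\theta)h'+\tfrac12\,\cJ_*(\theta')^2,\qquad A(\theta):=R_\theta\begin{pmatrix}1+\pi a_2^2&0\\0&1+\pi a_1^2\end{pmatrix}R_\theta^T .
\]
Here $a_1,a_2$ are the semi-axes, $R_\theta$ is the rotation of angle $\theta$, and $\cJ_*>0$. The vector $\Pi:=A(\theta)h'$ is constant. For the disc, $A$ is constant and $h'=\ell_0$.

For the ellipse, $\cJ_*\theta''=-\frac12W'(\theta)$, where $W(\theta):=\Pi\cdot A(\theta)^{-1}\Pi>0$ has the form $c_1+c_2\cos2(\theta-\theta_*)$. Since $a_1\neq a_2$ and $\Pi=A(0)\ell_0$ is parallel to neither axis, $W'(0)\neq0$. So $\theta$ is a pendulum released at rest away from its equilibria, and it is periodic and not constant. Then $h'$ is periodic. Denoting its mean by $\bar\ell$, we have $h^\eps(t)\to t\bar\ell$. Finally
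\[
0<\Pi\cdot h'=W(\theta)=\Pi\cdot\ell_0-\cJ_*(\theta')^2 .
\]
Averaging gives $0<\Pi\cdot\bar\ell<\Pi\cdot\ell_0$, which ends the proof of Theorem \ref{Zero}. \qed

\section{Technical results}\label{Sec:TR}

\subsection{Proof of Lemma \ref{LemImp}}

Here $\eps$ is fixed. Take $\lambda$ so large that $B(0,\lambda)$ contains $B(h,2\eps)$ and the support of $w$ for all $t\leq T$. At infinity, $u=(\gamma+\alpha)H+O(|x|^{-2})$ uniformly on $[0,T]$.

For $\varphi=\zeta_\lambda$, $L(\varphi)$ is the first quantity of the lemma and $\cQ(\varphi)=O(1/\lambda)$. We apply Lemma \ref{LemMom} and let $\lambda\to\infty$.

For the second quantity, use \eqref{Reynolds} with $\Phi=\nabla^\perp\varphi$ and $\varphi=|x|^2\chi_\lambda$. On the body $\Phi=2h^\perp+2(x-h)^\perp$, so by \eqref{Newton} the boundary integral is $2\frac d{dt}(m_\eps h'\cdot h^\perp+\cJ_\eps r)$. With \eqref{Stokes}, it follows that the derivative of the second quantity is $\cQ(\varphi)$. In $B(0,\lambda)$ the matrix $\nabla\Phi$ is skew-symmetric, so the integrand of $\cQ(\varphi)$ vanishes there. In $\lambda\leq|x|\leq2\lambda$, $\nabla\Phi$ is bounded, and $H\otimes H:\nabla\Phi=0$ because $\varphi$ is radial. Hence $\cQ(\varphi)=O(1/\lambda)$ again. \qed

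\subsection{Proof of Lemma \ref{LemRen}}

We may assume $p<2$. Then $K[w]$ is bounded in time with values in $W^{1,p}_{loc}$ and in $L^{p^*}$, where $p^*=2p/(2-p)>2$. We use the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}: if $z$ is bounded, $U\in L^1_tW^{1,1}_{loc}$ is divergence-free and $\rho_n$ is a sequence of mollifiers in $x$, then $U\cdot\nabla(\rho_n*z)-\rho_n*\div(zU)\to0$ in $L^1_{loc}$. This statement is local, so it applies away from the graph of $h$. Multiplying the mollified equation by $2\phi\,\rho_n*z$ and passing to the limit, we get for every $t$
\[
\Big[\int z^2\phi\Big]_0^t=\int_0^t\int z^2\,(\partial_t\phi+U\cdot\nabla\phi).
\]
This holds for all $\phi\in C_c^\infty([0,T]\times\R^2)$ vanishing near the graph of $h$, and with no such restriction if $\gamma=0$.

Take $\phi=\chi_\lambda(x)(1-\chi_\delta(x-g))$ with $g$ as in \eqref{Propg}, omitting the second factor if $\gamma=0$. The derivative of the first factor contributes $O(1/\lambda)$, since $\int z^2|U|$ is bounded. For the second factor we use $H\cdot\nabla\chi_\delta=0$, and the bound $|H(x-h)-H(x-g)|\leq C|g-h|/\delta^2$ on the support of $\nabla\chi_\delta(x-g)$. This gives
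\[
\int\big|(U-g')\cdot\nabla\chi_\delta(x-g)\big|\,dx\leq C\Big(\delta|g'|+\delta^{1-2/p^*}+\frac{|g-h|}\delta\Big),
\]
which tends to $0$ uniformly in time by \eqref{Propg}. Letting $\delta\to0$ and $\lambda\to\infty$, we obtain $\|z(t)\|_2=\|z(0)\|_2$. \qed

\begin{thebibliography}{99}
\bibitem{LM1} C. Lacave, E. Miot, Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex, \emph{SIAM J. Math. Anal.} 41 (2009), 1138--1163.
\end{thebibliography}

\end{document}
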